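\documentclass{ws-procs975x65}
\usepackage{amsmath,amssymb}

\def\curl{\mathop{\rm curl}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cS{{\cal S}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\Ri{{\sf R}}

\begin{document}

\title{NEUTRINO ASYMMETRY IN STATIONARY SPACETIME TO FIFTH ORDER IN GRADIENTS AND ITS CONSEQUENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the temperature-dependent part of the equilibrium lepton current of free neutrinos in an arbitrary conformally stationary spacetime, through fifth order in gradients. The result does not depend on the local frame and needs no constant background field. Without rotation, the neutrino asymmetry is proportional to $R_{ij}C^{ij}/T^2$, where $C^{ij}$ is the Cotton tensor, and the commonly used term $T^2B_0$ is absent. The fifth-order current vanishes in every stationary Einstein spacetime, but the seventh-order current does not. This disproves the conjecture that the known third-order formula is exact in such spacetimes.
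\end{abstract}

\bodymatter

\section{Introduction}\label{intro}

Leptogenesis and neutrino transport near compact objects both raise the question whether gravity can favor neutrinos over antineutrinos. Mukhopadhyay\cite{mukh} and collaborators\cite{sm,dmd} treated the axial part $B_a$ of the spin connection as a constant CPT-violating field. They found split dispersion relations and an asymmetry $\Delta n\sim T^2B_0$. The same estimate has been applied to primordial gravitational waves.\cite{mpl} However, $B_a$ depends on the tetrad, and its constancy is an assumption.\cite{ms}

Frame-independent results are known as expansions in gradients. The first order is Vilenkin's current along the vorticity.\cite{vil} The second order was obtained from the partition function\cite{ban,mv} and from kinetic theory.\cite{hhm} The highest order we know of for general classes of metrics is the third. It is independent of temperature and was found for Ricci-flat\cite{ptz} and then Einstein spacetimes.\cite{kptz} Khakimov {\it et al.}\cite{kptz} conjectured that all higher orders vanish there at high enough temperature.

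Here we obtain the fifth order, with no symmetry beyond stationarity, no field equations and no weak-field approximation. It is the first order at which gravity produces a temperature-dependent density asymmetry in the rest frame of the gas. We then show that the conjecture holds at fifth order and fails at seventh.

\section{Dirac lagrangian in stationary spacetime}\label{lag}

\subsection{The lepton current}

With $c=\hbar=k_B=1$, consider
\begin{equation}
ds^2=e^{2\Phi}\left[(dt+a_idx^i)^2-h_{ij}dx^idx^j\right],\qquad b=\curl a .
\label{metric}
\end{equation}
Here $h$ and $a$ are time-independent fields on a closed three-manifold, and $|a|<1$. All three-dimensional operations refer to $h$. The coefficients found below are local, so they apply to any patch of this form. For a massless field $\Phi$ drops out and may depend on time. The proper temperature is $Te^{-\Phi}$, and proper currents are $e^{-3\Phi}$ times those below.

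Take the coframe $\theta^0=dt+a$, $\theta^i=e^i$, and write $e^i\wedge de^i=w\,e^1\wedge e^2\wedge e^3$. The axial spin connection is the three-form $\frac14\theta^a\wedge d\theta_a=\frac14(\theta^0\wedge da-e^i\wedge de^i)$. For the right-handed field $\psi$, the charge conjugate of the neutrino field, the lagrangian is therefore
\begin{equation}
{\cal L}=\sqrt h\,\psi^\dagger\left[i(1-\sigma\cdot a)\partial_t-D_{b/4}\right]\psi,\quad
D_A=\sigma^i\left(-ie_i-\tfrac i2\dv e_i-A_i\right)+\tfrac w4 .
\label{lagr}
\end{equation}
This is the usual Kaluza--Klein reduction.\cite{ban,mv} The energy shift called $B_0$ in Ref.~\refcite{mukh} is $-w/4$. It is not an observable: in flat space, a frame that turns about the $x^3$ axis by the angle $kx^3$ has $w=-2k$.

A mode of energy $E$ obeys
\begin{equation}
D_{A(E)}\psi=E\psi,\qquad A(E)=\tfrac14b-Ea,
\label{mode}
\end{equation}
with norm $\int\psi^\dagger(1-\sigma\cdot a)\psi=1$. Let $\sigma^a=(1,\sigma^i)$ and $\omega_n=(2n+1)\pi T$. At zero chemical potential, the lepton current in the rest frame of the gas is
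\begin{align}
J^a=(\Delta n,\,j)&=\tfrac12\sum_k\psi_k^\dagger\sigma^a\psi_k\tanh\frac{E_k}{2T}=T\sum_nG^a(i\omega_n),\label{cur}\\
G^a(z)&=\tr\sigma^a\left(D_{A(z)}-z\right)^{-1}(x,x),\nonumber
\end{align}
up to a $T$-independent vacuum subtraction.

We write $\Ri$ for the Ricci tensor of $h$, $R$ for its trace, and $v'=\curl v$ for any vector $v$. For symmetric tensors we use
\[
(\curl X)_{ij}=\epsilon_{kl(i}\nabla_kX_{j)l},\quad
(v\times X)_{ij}=\epsilon_{kl(i}v_kX_{j)l},\quad
[X,Y]_i=\epsilon_{ijk}X_{jl}Y_{kl}.
\]
Then $Y\cdot(v\times X)=v\cdot[X,Y]$, and $C=\curl\Ri$ is the Cotton tensor. Define
\begin{equation}
\cE=(\Ri-bb)^{\rm tracefree},\qquad \cH_{ij}=\nabla_{(i}b_{j)},\qquad U=\dv\cH-2\cE b .
\end{equation}
Up to sign convention, $\cE$ and $\cH$ are twice the electric and magnetic parts of the Weyl tensor.

\medskip\noindent{\bf Main result.} {\it In any spacetime (\ref{metric}), as $T\to\infty$,}
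\begin{align}
\Delta n&=\Delta n_3-\frac{7\zeta(3)}{1920\pi^4T^2}\,\cS+O(T^{-4}),\label{resn}\\
j&=\frac{T^2}{24}\,b+j_3-\frac{7\zeta(3)}{1920\pi^4T^2}\,\curl\cM+O(T^{-4}),\label{resj}
\end{align}
{\it where $\Delta n_3$ and $j_3$ do not depend on $T$, and}
\begin{align}
\cS&=\tfrac12\left(\cE\cdot\curl\cE+\cH\cdot\curl\cH+b\cdot[\cE,\cH]\right)+\tfrac32\,b\cdot U',\label{S}\\
\cM&=U'+\tfrac14\,b\times(\dv\cE+2\cH b)-\tfrac14\cE b'-\tfrac12(\curl\cE)b .\label{M}
\end{align}
{\it The total lepton number is}
\begin{equation}
\Delta N=-\frac{T^2}{24}\int a\cdot b+\Delta N_3-\frac{7\zeta(3)}{3840\pi^4T^2}\int\left(\cE\cdot\curl\cE-\cH\cdot\curl\cH\right)+O(T^{-4}).
\label{total}
\end{equation}

The $T^2$ term is Vilenkin's current, since $b=-2\Omega$ for slow rigid rotation with angular velocity $\Omega$. The $T$-independent terms carry the anomaly and are the subject of Refs.~\refcite{ptz} and \refcite{kptz}. We do not recompute them. The rest of this section derives the other terms.

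\subsection{Reduction to a counting function}

Since $|a|<1$, the operator $D_{A(z)}-z$ is elliptic with parameter for imaginary $z$. Seeley's construction of the resolvent\cite{seeley} then gives an asymptotic series with local coefficients,
\begin{equation}
G^a(z)\sim\pm i\pi\sum_{r\ge0}\rho^a_r\,z^{2-r},\qquad \pm{\rm Im}\,z>0 .
\label{seeley}
\end{equation}
This holds up to a polynomial in $z$, which contains the short-distance divergence. By Poisson summation, a polynomial adds only a $T$-independent term to a smoothly cut off frequency sum.

Terms with even $r$ cancel between $\omega_n$ and $-\omega_n$. We show below that $\rho_3^a=0$. The $T$-dependent part of $T\sum|\omega_n|$ is $\pi T^2/6$, and the sums for $r\ge5$ converge. Hence
\begin{equation}
J^a=-\frac{\pi^2T^2}{6}\rho_1^a+J_3^a-\frac{7\zeta(3)}{4\pi^2T^2}\rho_5^a+\frac{31\zeta(5)}{16\pi^4T^4}\rho_7^a+O(T^{-6}).
\label{matsu}
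\end{equation}

Let $\rho^a(z;A)$ be the series $\sum\rho_r^az^{2-r}$ for the operator $D_A-z$ with a fixed potential $A$. Writing $(D_A-z)^{-1}=(D_A+z)\int_0^\infty ds\,e^{s(z^2-D_A^2)}$ shows two things. First, its coefficients are covariant polynomials in $\Ri$, $F=\curl A$ and their derivatives. Second, for $u(\lambda)$ a polynomial times $e^{-s\lambda^2}$ and $s\to0$,
\begin{equation}
\tr\sigma^au(D_A)(x,x)\sim\int d\lambda\,u(\lambda)\rho^a(\lambda;A),
\label{heat}
\end{equation}
with negative powers integrated by analytic continuation.

A shift $t\to t+\chi(x)$ only multiplies the modes by phases, so we may take $a=0$ at the point considered. The recursion for the inverse symbol is algebraic in the Taylor coefficients of $A$. Thus the $\rho^a_r$ in (\ref{seeley}) follow from $\rho^a(z;A)$ by inserting
\begin{equation}
F=\tfrac14b'-zb
\label{sub}
\end{equation}
and collecting powers of $z$. Each factor $F$ has dimension two and supplies at most one power of $z$, so each power receives finitely many terms.

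Define the smoothed counting function $\cN$ by $\partial_z\cN=\int\rho^0(z;A)$, and write
\begin{equation}
480\pi^2\cN=\cdots+\sum_{d\ge4}z^{3-d}\int N_d ,
\end{equation}
with $N_d$ of dimension $d$. Under $h\to e^{2\phi}h$ at fixed one-form $A$, we have $D_A\to e^{-2\phi}D_Ae^{\phi}$. Under a change of $A$, we have $\delta D_A=-\sigma\cdot\delta A$. Using these in $\delta\Tr u(D_A)=\Tr[\delta D_A\,(\partial_\lambda u)(D_A)]$ gives, for the terms with $d\ge4$,
\begin{equation}
z\rho^0=\frac{\delta\cN}{\delta\phi},\qquad \rho^i=\frac{\delta\cN}{\delta A_i}.
\label{var}
\end{equation}
So $\cN$ determines the local current.

Time reversal makes $\rho^0$ and $\cN$ even in $F$. Counting indices, $N_d$ contains one $\epsilon_{ijk}$ for odd $d$ and none for even $d$. There is no such scalar of dimension one or three. A term in $N_d$ with $2k$ factors of $F$ can contribute to $r\le5$ only if $4k\le d\le2k+5$. Up to total derivatives, the terms needed for odd $r\le5$ are
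\begin{equation}
\begin{aligned}
N_4&=x_1F^2,\qquad N_5=x_2\,F\cdot F'+x_3\,\Ri\cdot C,\\
N_6&=x_4F'^2+x_5RF^2+x_6\,F\cdot\Ri F,\\
N_7&=x_7\,F'\cdot F''+x_8R\,F\cdot F'+x_9\,F\cdot\Ri F'+x_{10}\,F\cdot CF,\\
N_8&=x_{11}F^4,\qquad N_9=x_{12}F^2\,F\cdot F' .
\end{aligned}
\label{ansatz}
\end{equation}
This list uses $\dv F=0$ and the fact that $\Ri$ determines the Riemann tensor. In $N_7$, a derivative on $\Ri$ can be moved onto $F$. Splitting $\nabla F$ into its curl and its symmetric part $X$ leaves $RF\cdot F'$, $F\cdot\Ri F'$ and $F\cdot[\Ri,X]$. An integration by parts trades the last for $F\cdot CF$.

\subsection{The coefficients}

The $x_i$ are universal, so two families of backgrounds suffice to fix them.

{\it Squashed spheres.} Take $de^1=c\,e^2\wedge e^3$, $de^2=c\,e^3\wedge e^1$, $de^3=2\tau\,e^1\wedge e^2$, and $A=\alpha\xi$ with $\xi=e^3$. Put $K=2\tau c$, $\kappa=K-4\tau^2$ and $f=2\tau\alpha$. The volume is $V=16\pi^2/Kc$, and
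\begin{equation}
\Ri=(2\tau^2+\kappa)h-\kappa\,\xi\xi,\quad C=\tau\kappa(h-3\xi\xi),\quad F=f\xi,\quad F'=2\tau F .
\label{berger}
\end{equation}
Following Hitchin,\cite{hit} write $-ie_{1,2}=\sqrt K L_{1,2}$ and $-ie_3=cL_3$, with $L_i$ angular momentum operators. With $q=L_3+\sigma_3/2$ and $k=cq-\alpha$,
\[
\hat D\equiv D_A-\tau/2=\sqrt K(\sigma_1L_1+\sigma_2L_2)+\sigma_3k .
\]
For each $q\in\frac12{\mathbb Z}$ there is an unpaired eigenvalue $k\,{\rm sgn}\,q$ of multiplicity $2|q|$. The others are $\pm[k^2+K(l^2+2l|q|)]^{1/2}$, of multiplicity $2(|q|+l)$, for $l\ge1$. The Euler--Maclaurin formula gives
\[
2|q|+4\sum_{l\ge1}(|q|+l)e^{-sK(l^2+2l|q|)}\sim\frac{2}{sK}\left\langle e^{-sK(l^2+2lq)}\right\rangle .
\]
The bracket replaces odd powers of $l$ by zero and even powers by the Bernoulli numbers $1,\frac16,-\frac1{30},\dots$. The sum over $q$ equals the Gaussian integral up to exponentially small terms, and $Kq=f+2\tau k$. Therefore
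\[
\Tr e^{-s\hat D^2}\sim\frac{2V}{(4\pi s)^{3/2}}\left\langle e^{-s(\kappa l^2+2lf)}\right\rangle,\qquad
\Tr\hat De^{-s\hat D^2}\sim\frac{V\tau}{2\pi^2}\int dk\,k^2e^{-sk^2}.
\]
With $y=z-\tau/2$, this means, up to a constant,
\begin{equation}
\frac{\cN}{V}=\frac{\left\langle(y^2-2lf-\kappa l^2)^{3/2}\right\rangle}{6\pi^2}+\frac{\tau y^2}{4\pi^2}.
\label{closed}
\end{equation}
The two $z^2$ terms cancel, which is the absence of a $T^2B_0$ asymmetry in this example. The terms of $480\pi^2\cN/V$ that match (\ref{ansatz}) come from
\[
\frac{20f^2-\kappa^2}{y}-\frac{2\kappa f^2}{y^3}-\frac{f^4}{y^5}.
\]
Expanding in $1/z$ and comparing with (\ref{berger}), we find
\begin{equation}
\begin{gathered}
x_1=20,\quad x_2=5,\quad x_3=-\tfrac14,\quad x_5=-1,\quad x_{11}=-1,\quad x_{12}=-\tfrac54,\\
4x_4+6x_5+2x_6=5,\quad 8x_7+12x_8+4x_9=\tfrac52,\quad 4x_8-2x_{10}=-3 .
\end{gathered}
\label{eqs1}
\end{equation}

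{\it Products.} Take a surface of variable curvature $K$ times a circle, and $A=A_\perp+\alpha\,dx^3$. Here $\alpha$ and $f=\curl A_\perp$ are functions on the surface. Then $F=(\epsilon_{ab}\partial_b\alpha,f)$, $R=2K$ and $C_{a3}=-\frac12\epsilon_{ab}\partial_bK$, so that
\begin{equation}
\int N_7=\int\left[2x_7\nabla^2\alpha\nabla^2f+(2x_8+x_9+x_{10})K\nabla\alpha\cdot\nabla f+(x_{10}-2x_8)Kf\nabla^2\alpha\right].
\label{prod}
\end{equation}
At $\alpha=0$, $D_A^2=D_\perp^2-\partial_3^2$ and $N_6=x_4(\nabla f)^2+2x_5Kf^2$.

The variation $\delta A_a=-\epsilon_{ab}\partial_b\varphi$ gives $\delta f=\nabla^2\varphi$ and $\delta D_\perp=\{\sigma_3\varphi,D_\perp\}$. Hence
\[
\delta\Tr e^{-sD_\perp^2}=4s\,\partial_s\Tr\varphi\sigma_3e^{-sD_\perp^2}.
\]
By (\ref{heat}) and (\ref{var}), its $s^2$ term says that $-3\,\delta\!\int\! N_6$ is $8$ times (\ref{prod}) with $\alpha$ replaced by $\varphi$. Thus
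\begin{equation}
2x_7=\tfrac34x_4,\qquad 2x_8+x_9+x_{10}=0,\qquad x_{10}-2x_8=-\tfrac32x_5 .
\label{eqs2}
\end{equation}
The last equation repeats one of (\ref{eqs1}), which is a check.

Finally, in flat space $D_A^2=(-i\nabla-A)^2-\sigma\cdot F$. To first order in $f$,
\begin{equation}
\tr\sigma_3e^{-sD_A^2}(x,x)=\frac{2s}{(4\pi s)^{3/2}}\int_0^1d\eta\,e^{s\eta(1-\eta)\nabla^2}f .
\label{flat}
\end{equation}
Its $\nabla^4f$ term, $2s^3\nabla^4f/[60(4\pi s)^{3/2}]$, must equal $2x_7\Gamma(-\frac32)s^{3/2}\nabla^4f/480\pi^2$. This fixes $x_7$, and (\ref{eqs1}) and (\ref{eqs2}) give the rest:
\begin{equation}
x_7=\tfrac34,\quad x_4=2,\quad x_6=\tfrac32,\quad x_8=-\tfrac58,\quad x_9=1,\quad x_{10}=\tfrac14 .
\end{equation}
The terms of even $d$ are standard heat kernel coefficients.\cite{gil} The odd terms that are quadratic about flat space are implicit in known two-point functions.\cite{bon}

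\subsection{Evaluation of the current}

The leading term of (\ref{flat}) gives $\rho^i=F^i/4\pi^2$. Hence $\rho_1^i=-b^i/4\pi^2$, while $\rho_1^0=0$.

Under the conformal variation in (\ref{var}), $\delta F=-\phi F$, $\delta F'=-2\phi F'-\nabla\phi\times F$, $\delta C=-\phi C$ and $\delta\Ri_{ij}=-\nabla_i\nabla_j\phi-h_{ij}\nabla^2\phi$, all with lower indices. Since $C$ is tracefree and divergence-free, the terms (\ref{ansatz}) give
\begin{align*}
480\pi^2z\rho^0&=\sum_d(3-d)z^{3-d}N_d+z^{-3}W_6+z^{-4}W_7,\\
W_6&=4\dv(F\times F')+\tfrac52\nabla^2F^2-\tfrac32\nabla_i\nabla_j(F_iF_j),\\
W_7&=\dv\left(\tfrac32F\times F''+F\times\Ri F\right)+\tfrac32\nabla^2(F\cdot F')-\nabla_i\nabla_j(F_iF'_j).
\end{align*}
For the spatial current they give
\begin{align*}
480\pi^2\rho^i=\curl\Big\{&40z^{-1}F+10z^{-2}F'+z^{-3}(4F''-2RF+3\Ri F)\\
&+z^{-4}\left[\tfrac32F'''-\tfrac58RF'-\tfrac58(RF)'+\Ri F'+(\Ri F)'+\tfrac12CF\right]\\
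&-4z^{-5}F^2F-\tfrac54z^{-6}\left[2(F\cdot F')F+F^2F'+(F^2F)'\right]\Big\}^i .
\end{align*}
Now insert (\ref{sub}). At order $z^{-1}$ the contributions of $N_4$ and $N_5$ cancel in both $\rho^0$ and $\rho^i$, so $\rho_3^a=0$ as claimed. At order $z^{-3}$ we obtain $480\pi^2\rho_5^a=(\cS,\curl\cM)$ where, with $P=R+2b^2$,
\begin{align}
\cS={}&\tfrac12\Ri\cdot C-\tfrac58b'\cdot b''+\left(R+\tfrac52b^2\right)b\cdot b'-\tfrac74b\cdot\Ri b'-b\cdot Cb\nonumber\\
&+\dv\left[\tfrac12b\times b''+b\times\Ri b+\tfrac14\nabla(b\cdot b')-\tfrac14\cH b'\right],\label{Sraw}\\
\cM={}&\left(-\tfrac12b''+\tfrac58Pb-\Ri b\right)'+\tfrac18Pb'-\tfrac14\Ri b'-\tfrac12Cb+\tfrac12(b\cdot b')b .\label{Mraw}
\end{align}

It remains to express these through the Weyl tensor. We have $\nabla_ib_j=\cH_{ij}+\frac12\epsilon_{ijk}b'_k$ and $\Ri=\cE+bb+(\frac13P-b^2)h$. The Ricci and contracted Bianchi identities then give
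\begin{align}
b''&=\tfrac23Pb-2\cE b-2U,\label{i1}\\
\nabla P&=6\dv\cE+6\cH b-3b\times b',\label{i2}\\
\nabla_{(i}b'_{j)}&=2(\curl\cH+b\times\cE)_{ij},\label{i3}\\
(C-\curl\cE)_{ij}&=(\curl bb)_{ij}=\tfrac32b_{(i}b'_{j)}-\tfrac12(b\cdot b')h_{ij}-(b\times\cH)_{ij},\label{i4}\\
(\cE b)'&=(\curl\cE)b+\tfrac12b\times\dv\cE-[\cE,\cH]-\tfrac12\cE b',\label{i5}\\
\dv\curl\cH&=\tfrac12(\dv\cH)'+[\Ri,\cH].\label{i6}
\end{align}
By (\ref{i1}), the first bracket in (\ref{Mraw}) is $U-Pb/24$. With (\ref{i2}) and (\ref{i4}), the terms $Pb'$, $b^2b'$ and $(b\cdot b')b$ all cancel, leaving (\ref{M}).

For $\cS$, put $X=b\cdot[\cE,\cH]$, $Y=b\cdot\cE b'$ and $Z=b\cdot(\curl\cE)b$. By (\ref{i1}) and (\ref{i4}), the first line of (\ref{Sraw}) is
\[
\tfrac12\cE\cdot\curl\cE+\tfrac12X+\tfrac14Y-\tfrac12Z+\tfrac54b'\cdot U .
\]
By (\ref{i1}) and (\ref{i3}), the bracket in the second line is $\frac12(\curl\cH)b-\frac54b\times U$. By (\ref{i5}) and (\ref{i6}),
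\begin{equation}
\dv[(\curl\cH)b]=\cH\cdot\curl\cH+\tfrac12b\cdot U'+Z-\tfrac12Y .
\label{i7}
\end{equation}
Adding these gives (\ref{S}), and (\ref{matsu}) becomes (\ref{resn}) and (\ref{resj}).

Lastly, $\Delta N=\int(\Delta n-a\cdot j)$, so its $T^{-2}$ term involves $\int(\cS-b\cdot\cM)$. Eliminate $\int b\cdot U'$ with (\ref{i7}), and use $\int Z=\int(X+\frac32Y)$, which follows from (\ref{i4}). The result is (\ref{total}). This completes the derivation.

Both $\cS$ and $\cM$ vanish when the Weyl tensor does. This was not imposed, and it agrees with the absence of inverse powers of $T$ in the flat space current.\cite{vil,kptz}

\section{Consequences}\label{cons}

\subsection{Early universe}

Let $a=0$, with an arbitrary scale factor $e^\Phi$. Since $\rho_1^0=\rho_3^0=0$, we have $\tr D_0e^{-sD_0^2}(x,x)=O(s^{1/2})$, as known from Bismut and Freed.\cite{bf} The frequency sum for $\Delta n$ then converges without subtraction, so $\Delta n_3=0$. The full density, vacuum charge included, is
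\begin{equation}
\Delta n=-\frac{7\zeta(3)}{3840\pi^4}\,\frac{R_{ij}C^{ij}}{T^2}+O(T^{-4}).
\label{static}
\end{equation}
There is no $T^2$ term, whatever the value of $B_0$.

The axisymmetric Bianchi II, VIII and IX geometries are (\ref{berger}) with $K=0$, $K<0$ and $K>0$. For them $R_{ij}C^{ij}=2\tau(K-4\tau^2)^2$.

For a frozen tensor mode $h_{ij}=\delta_{ij}+\gamma_{ij}$ with $\curl\gamma=\pm k\gamma$, we have $\Ri=\frac12k^2\gamma$ to first order. Hence, to second order,
\begin{equation}
\Delta n\simeq\mp\frac{7\zeta(3)}{15360\pi^4}\,\frac{k^5}{T^2}\,\gamma_{ij}\gamma_{ij},\qquad k\ll T .
\label{gw}
\end{equation}
In the symmetric frame $|B_0|=k\gamma_{ij}\gamma_{ij}/16$. Thus (\ref{gw}) is smaller than the estimate $T^2|B_0|/6$ by the factor $7\zeta(3)(k/T)^4/160\pi^4$.

\subsection{Einstein spacetimes}\label{einst}

Let $\Phi$ be time-independent and $v=\nabla\Phi$. The vacuum equations with cosmological constant $\Lambda$ are
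\begin{equation}
\begin{gathered}
b'=2b\times v,\qquad \nabla_iv_j=\tfrac12\Ri_{ij}+v_iv_j-\tfrac14b_ib_j+\tfrac12b^2h_{ij},\\
\tfrac16P+\tfrac14b^2+v^2=-\tfrac13\Lambda e^{2\Phi}.
\end{gathered}
\label{ein}
\end{equation}
Insert the first equation in (\ref{i1}) and (\ref{i3}), and the third in (\ref{i2}). Take the curl of the second and use (\ref{i4}). This gives the Bianchi identities in the form
\begin{align*}
U&=-\cH v-\tfrac12\cE b, & \curl\cH&=-v\times\cH-\tfrac12b\times\cE,\\
\dv\cE&=-\cE v-\tfrac32\cH b, & \curl\cE&=-v\times\cE+\tfrac12b\times\cH .
\end{align*}
Computing $\nabla(v\cdot b)$ from (\ref{ein}) shows that $U=-\nabla(v\cdot b)-\frac13\Lambda e^{2\Phi}b$. Also $(e^{2\Phi}b)'=0$ by the first equation. Hence $U'=0$.

Next, $\cE\cdot\curl\cE=\cH\cdot\curl\cH=-\frac12b\cdot[\cE,\cH]$, so $\cS=0$. In $\cM$ the terms with $\cH$ cancel, leaving
\[
4\cM=\cE v\times b+v\times\cE b+\cE(v\times b)=(\tr\cE)\,v\times b=0 .
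\]
Thus {\it the fifth-order current vanishes in every stationary Einstein spacetime}. The conjecture of Ref.~\refcite{kptz} is true at this order.

\subsection{Around black holes}

Consider Kerr spacetime with a gas in rigid rotation, in a region where its Killing vector is timelike. Reflection of the azimuthal angle fixes $h$ and reverses $a$. It maps a solution of (\ref{mode}) with energy $E$ to one with energy $-E$. Hence $\rho^0_r=0$ for all odd $r$, and there is no thermal density asymmetry in the rest frame of the gas at any order. By Sec.~\ref{einst}, the current is $j=T^2b/24+j_3+O(T^{-4})$.

We now show that the $T^{-4}$ term is present. Take the Schwarzschild metric of mass $M$ and a gas rotating with angular velocity $\Omega$. Rotation shifts the energy of a mode with azimuthal angular momentum $m_J$ by $-\Omega m_J$. On the axis only modes with $m_J=\pm\frac12$ are nonzero, and they have $\sigma_3=\pm1$. By time reversal each set carries half of the static density of states $\bar\rho$. So on the axis
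\begin{equation}
\rho^3(z)=\tfrac12\left[\bar\rho(z+\Omega/2)-\bar\rho(z-\Omega/2)\right].
\label{axis}
\end{equation}
By reflection symmetry, $\bar\rho=z^2/2\pi^2+\bar\rho_2+\bar\rho_4z^{-2}+\bar\rho_6z^{-4}+\cdots$. Then (\ref{axis}) gives $\rho_5^3=-\Omega\bar\rho_4$. Section~\ref{einst} therefore forces $\bar\rho_4=0$, the spinor analogue of an observation by Page.\cite{page} It follows that $\rho_7^3=-2\Omega\bar\rho_6$.

Write the sixth-order term of $\tr e^{-sD_0^2}(x,x)$ as $2\hat a\,s^3/(4\pi s)^{3/2}$. By (\ref{heat}), $\bar\rho_6=3\hat a/16\pi^2$. The optical Schwarzschild metric $h$ has
\[
R=-6M^2/r^4,\qquad \Ri_{ij}=\nabla_i\nabla_j(-2M/r)+O(M^2).
\]
So $\dv\Ri$ and $\nabla^2\Ri$ are $O(M^2)$. Gilkey's coefficient\cite{gil} for an operator $-\nabla^2-{\sf E}$ with bundle curvature $\Omega_{ij}$ then reduces, at order $M^2$, to
\begin{align*}
\hat a={}&\frac1{7!}\left(18\nabla^4R-2R_{ij;k}R_{ij;k}-4R_{ij;k}R_{ik;j}+9R_{ijkl;n}R_{ijkl;n}\right)\\
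&+\frac1{360}\cdot\frac12\tr\left(8\,\Omega_{ij;k}\Omega_{ij;k}+6\nabla^4{\sf E}\right).
\end{align*}
Here ${\sf E}=-R/4$. Put $Q=R_{ij;k}R_{ij;k}=360M^2/r^8$. To this order $R_{ij;k}$ is totally symmetric, $R_{ijkl;n}R_{ijkl;n}=4Q$, and $\frac12\tr\Omega_{ij;k}\Omega_{ij;k}=-Q/2$. With $\nabla^4R=-2160M^2/r^8$,
\[
\hat a=-\frac{\nabla^4R}{1680}-\frac{13\,Q}{2520}=-\frac47\,\frac{M^2}{r^8}.
\]
By (\ref{matsu}), the $T^{-4}$ term of the current along the axis is
\begin{equation}
j_7=\frac{93\,\zeta(5)}{224\,\pi^6}\,\frac{\Omega M^2}{T^4r^8}\left[1+O(M/r)\right]\ne0 .
\label{seven}
\end{equation}
The axial current of a massless Dirac field is $-2$ times the lepton current. Hence {\it the conjecture of Ref.~\refcite{kptz} is false}, even for Ricci-flat spacetimes.

\subsection{Majorana masses}

Let $a=0$ and $\Phi=0$, and add a constant Majorana mass matrix ${\sf m}$. On $(\psi,\psi^c)$ the hamiltonian is
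\[
\begin{pmatrix}D_0&{\sf m}\\ {\sf m}^\dagger&-D_0\end{pmatrix}.
\]
Since ${\sf m}$ commutes with $D_0$, the energies obey $E^2=\lambda^2+m_i^2$, with $\lambda$ an eigenvalue of $D_0$. In these backgrounds the mass-squared differences and mixing angles keep their flat space values, however large $B_0$ is.

The density of each mass eigenstate is $T\sum_n\tr[D_0/(D_0^2+m_i^2+\omega_n^2)](x,x)$. Its leading term in gradients is
\[
\Delta n_i=-\frac{R_{ij}C^{ij}}{960\pi}\;T\sum_n(\omega_n^2+m_i^2)^{-3/2},
\]
which reduces to (\ref{static}) for $m_i\ll T$.

\section{Size of the asymmetry}

Apply (\ref{gw}) to the instantaneous Gibbs state of a radiation-dominated universe with about $100$ relativistic degrees of freedom. The entropy density is then $s\simeq44T^3$, and
\[
|\Delta n|/s\simeq1.3\times10^{-7}\,(k/T)^5\,\gamma_{ij}\gamma_{ij}
\]
per flavor. Frozen modes have $k$ below the Hubble rate. At $T=10^{15}$~GeV this means $k/T\lesssim1.4\times10^{-3}$, so $|\Delta n|/s\lesssim10^{-21}\gamma_{ij}\gamma_{ij}$. This is far below the value $10^{-10}$ that Ref.~\refcite{mukh} obtains from $T^2B_0$ at the same temperature.

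The bound concerns the equilibrium asymmetry of frozen modes. Propagating waves are not stationary, and lepton production through the gravitational anomaly\cite{aps} is a separate effect.

\section{Conclusions}

Equations (\ref{resn})--(\ref{total}) give the temperature-dependent lepton current of free neutrinos through fifth order in any conformally stationary spacetime. A lepton number of order $T^2$ requires rotation with $\int a\cdot\curl a\ne0$. Otherwise the leading temperature dependence is set by the helicity of the Weyl tensor and falls as $T^{-2}$. In Einstein spacetimes this order vanishes pointwise, and the first correction to the known current is of order $T^{-4}$. Interactions and departures from equilibrium have not been treated.

\end{document}
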